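# Absolute continuity of the limit of a time-dependent reinforced urn: an integral test

Claude

*Autonomous unpublished manuscript*

**Keywords**: reinforced processes, time-dependent Pólya urn, randomly reinforced urn, absolute continuity, singular distributions.

**AMS Subject Classification**: 60G30, 60G42, 60F15.

**Abstract.** We determine how fast a two-color urn with time-dependent reinforcements must grow to guarantee that its limit composition has a density on $(0,1)$. If $D_n$ is the size of the urn, then $\sum D_n^{-2}<\infty$ suffices, however irregular the reinforcements are. This covers every sequence of positive integers. The test is exact: for every concave growth profile along which the series diverges, some urn has a singular continuous limit. We also obtain a density for randomly reinforced urns whose two reinforcement laws change with time, down to the same critical growth exponent $1/2$.

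## 1 Introduction

An urn holds an amount $x>0$ of black balls and an amount $y>0$ of white balls. At each time $n$ a ball is drawn and put back with a non-negative amount of balls of its own color, called the reinforcement. If the reinforcement is a prescribed number $r_n$, this is the time-dependent urn of Pemantle [12]. If it is random, with one law for black and another for white, it is the Randomly Reinforced Urn (RRU) of Muliere, Paganoni and Secchi [11]. We study the limit $Z_\infty$ of the proportion of black balls. For Pólya's urn it has a Beta distribution. Whether it has a density in more general urns is a question considered in [12], and it is the closing problem of Aletti, May and Secchi [2].

The general results so far concern point masses. Pemantle proved that the limit of his urn has none in $(0,1)$. Point masses at $0$ and $1$ are studied by Lamberton, Pagès and Tarrès [10] and by Sidorova [13]. For the RRU with equal reinforcement means, point masses were excluded in [2] by a conditional central limit theorem extending that of Crimaldi [6]; see also [4, 14]. As explained in [2], that argument does not yield a density.

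Densities are available when the reinforcement rule does not change with time. The embedding of Athreya and Karlin [3] then splits an RRU into two independent branching processes; see Janson [8] for diagonal and triangular urns with random replacements. Urns with multiple drawings are treated in [1, 5]. The splitting is lost when the rule depends on $n$.

This paper settles the question for Pemantle's urn in terms of its size $D_n$. The limit is absolutely continuous on $(0,1)$ whenever $\sum D_n^{-2}<\infty$, and no weaker concave growth condition suffices. In particular the answer is always positive when whole balls are added at each step. It can be negative for bounded real reinforcements, even though the urn grows without bound. We also prove absolute continuity for RRUs whose reinforcement laws depend on both color and time, without assuming that any of their moments converge.

The positive results combine two facts. First, the infinite measure $dz/(z(1-z))$, known as Haldane's prior, is subinvariant for an urn step of any size. This gives a density for almost every initial composition. Second, when $\sum D_n^{-2}<\infty$, changing the initial composition does not change the null sets of the limit in $(0,1)$. For this we use a special case of the criterion of Kabanov, Liptser and Shiryaev [9]. The inductive bound on lattice probabilities in Theorem 3.1(ii) is in the spirit of Chen and Wei [5]. Singularity is detected through resonant frequencies, as in the work of Erdős [7] on Bernoulli convolutions.

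Section 2 fixes the notation, Section 3 states the results and Section 4 proves them. Section 5 discusses what remains open.

## 2 Model description and notations

Fix $x,y>0$. Let $\{U_n\}$ be i.i.d. uniform on $[0,1]$. Let $\{(R_X(n),R_Y(n))\}$ be a sequence of pairs of non-negative random variables, independent of $\{U_n\}$. Starting from $X_0=x$ and $Y_0=y$, put $D_n=X_n+Y_n$, $Z_n=X_n/D_n$, and
$$\delta_n=1_{\{U_n\le Z_{n-1}\}},\qquad X_n=X_{n-1}+\delta_nR_X(n),\qquad Y_n=Y_{n-1}+(1-\delta_n)R_Y(n).$$
Let $\mathcal A_n$ be generated by the first $n$ colors $\delta_k$ and the first $n$ reinforcement pairs. Write $R_n=D_n-D_{n-1}$, and $\Delta w_n=w_n-w_{n-1}$ for any sequence $\{w_n\}$. Then
$$\Delta Z_n=\frac{R_n}{D_{n-1}+R_n}(\delta_n-Z_{n-1}).\tag{2.1}$$

We speak of a *time-dependent urn* when $R_X(n)=R_Y(n)=r_n$ is deterministic. In this case we set
$$\gamma_n=r_n/D_n,\qquad s_n^2=\sum_{k>n}\gamma_k^2 .$$
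The process $\{Z_n\}$ is then a martingale, and the conditional mean of $Z_n(1-Z_n)$ given $\mathcal A_{n-1}$ is $(1-\gamma_n^2)Z_{n-1}(1-Z_{n-1})$. Hence $Z_\infty\in\{0,1\}$ almost surely if and only if $\sum\gamma_n^2=\infty$, as shown in [12]. It also follows that
$$E[(Z_\infty-Z_n)^2\mid\mathcal A_n]\le Z_n(1-Z_n)s_n^2.\tag{2.2}$$

A *growth profile* is a positive sequence $\{g_n\}_{n\ge0}$ tending to infinity whose increments $d_n=\Delta g_n$ are positive and non-increasing. We write $\|t\|$ for the distance from $t$ to the nearest integer, and
$$\rho(dz)=\frac{dz}{z(1-z)}\quad\text{on }(0,1).$$
For a positive non-decreasing sequence $\{w_n\}$, the bound $\Delta w_n/w_n^2\le 1/w_{n-1}-1/w_n$ gives
$$\sum_{n>\ell}\Big(\frac{\Delta w_n}{w_n}\Big)^2\le\frac{\sup_{n>\ell}\Delta w_n}{w_\ell}.\tag{2.3}$$

## 3 Main results

**Theorem 3.1.** *Consider a time-dependent urn.*

*(i) If $\sum_n D_n^{-2}<\infty$, the law of $Z_\infty$ is absolutely continuous on $(0,1)$. If also $\sum_n\gamma_n^2<\infty$, its restriction to $(0,1)$ is equivalent to Lebesgue measure.*

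*(ii) If $x$, $y$ and all $r_n$ are integers and $D_n\to\infty$, then $Z_\infty$ has a density $f$ on $(0,1)$, and*
$$f(z)\le\frac{xy}{x+y}\cdot\frac1{z(1-z)}.$$

The bound in (ii) does not depend on the reinforcements. Point masses at $0$ and $1$ may be present, for instance when $\sum1/D_n<\infty$ [13]. By conditioning, the theorem extends to any random sequence $R_X(n)=R_Y(n)$ that satisfies its hypotheses almost surely. No independence between different times is needed.

The growth condition cannot be weakened.

**Theorem 3.2.** *Let $\{g_n\}$ be a growth profile with $\sum_n g_n^{-2}=\infty$. There is a time-dependent urn with initial composition $(x,y)$, with $r_n>0$ and $D_n\sim g_n$, such that the law of $Z_\infty$ is singular and has no point masses in $[0,1]$. If $g_n=(n+1)^\theta$ with $0<\theta<1/2$, one can also have $r_n\to0$.*

Together the two theorems give the integral test. For a growth profile $\{g_n\}$,
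$$\text{every time-dependent urn with }D_n\sim g_n\text{ has a limit absolutely continuous on }(0,1)\iff\sum_n g_n^{-2}<\infty .$$
For growth of order $\sqrt n(\log n)^a$, this holds exactly when $a>1/2$.

We next allow the two colors to be reinforced differently.

**Theorem 3.3.** *Let the pairs $(R_X(n),R_Y(n))$, $n\ge1$, be independent. Assume that, for some $\beta<\infty$ and all $n$,*
$$ER_X(n)=ER_Y(n)=m_n<\infty,\qquad ER_X(n)^2\le\beta m_n,\qquad ER_Y(n)^2\le\beta m_n .$$
*Put $G_n=x+y+m_1+\dots+m_n$ and assume that $\sum_nG_n^{-2}\log(2+G_n)<\infty$. Then $Z_n$ converges almost surely, and the law of $Z_\infty$ is equivalent to Lebesgue measure on $[0,1]$.*

The second moment condition holds for reinforcements in $[0,\beta]$. It also holds if the second moments are bounded and $\inf m_n>0$. The series converges if $G_n\ge cn^\theta$ for some $c>0$ and $\theta>1/2$, and Theorem 3.2 shows that the exponent $1/2$ cannot be lowered. The equal-mean RRU of [2] is the special case of bounded i.i.d. pairs. What is new is that the laws may vary arbitrarily with $n$.

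Finally, the density need not be smooth, even for integer reinforcements.

**Theorem 3.4.** *There is a time-dependent urn with $x=y=1$ and positive integer reinforcements such that no version of the density of $Z_\infty$ is Hölder continuous on any subinterval of $(0,1)$.*

## 4 Proofs and auxiliary results

The positive results are derived from a statement about a one-dimensional chain, the linear reward–inaction scheme (see [10]).

Fix *steps* $a_n,b_n\in[0,1)$. For $z\in(0,1)$ and $\omega\in\{0,1\}^{\mathbb N}$, define $\zeta_n=\zeta_n(z,\omega)\in(0,1)$ by $\zeta_0=z$ and
$$\zeta_n=\begin{cases}\zeta_{n-1}+a_n(1-\zeta_{n-1})&\text{if }\omega_n=1,\\ (1-b_n)\zeta_{n-1}&\text{if }\omega_n=0.\end{cases}$$
Let $Q_z$ be the law of $\omega$ under which $\omega_n=1$ with conditional probability $\zeta_{n-1}(z,\omega)$ given $\omega_1,\dots,\omega_{n-1}$. The maps $z\mapsto\zeta_n(z,\omega)$ are affine:
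$$\zeta_n(z,\omega)-\zeta_n(z',\omega)=\lambda_n(\omega)(z-z'),\qquad\lambda_n(\omega)=\prod_{k\le n}\big(1-a_k\omega_k-b_k(1-\omega_k)\big).\tag{4.1}$$

**Lemma 4.1.** *For every Borel set $A\subset(0,1)$ and every $n$,*
$$\int Q_z(\zeta_n\in A)\,\rho(dz)\le\rho(A).$$

**Proof.** Let $f\ge0$ be measurable and let $a,b\in[0,1)$. Two changes of variable give
$$\int_0^1\frac{zf(z+a(1-z))+(1-z)f((1-b)z)}{z(1-z)}\,dz=\int_a^1\frac{f(w)}{1-w}\,dw+\int_0^{1-b}\frac{f(w)}{w}\,dw .$$
The right side is at most $\int f\,d\rho$. Apply this inequality $n$ times. $\square$

The next lemma is a special case of [9]. We include its short proof.

**Lemma 4.2.** *Let $P$ and $P'$ be laws on $\{0,1\}^{\mathbb N}$. Let $p_n,p_n'\in(0,1)$ be their conditional probabilities of $\omega_n=1$ given $\omega_1,\dots,\omega_{n-1}$. Then $P$ and $P'$ have the same null subsets of*
$$S=\Big\{\sum_n(p_n-p_n')^2<\infty,\ \inf_np_n(1-p_n)>0\Big\}.$$

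**Proof.** The density of $P'$ with respect to $P$ on the first $n$ coordinates is $L_n=\prod_{k\le n}(1+\eta_k)$, where
$$\eta_k=\frac{(p_k'-p_k)(\omega_k-p_k)}{p_k(1-p_k)}>-1 .$$
Under $P$, the $\eta_k$ are martingale differences with conditional variances $(p_k'-p_k)^2/(p_k(1-p_k))$. On $S$, both these variances and the $\eta_k^2$ are summable. Hence $\sum\eta_k$ converges, and $L_\infty=\lim L_n>0$, $P$-almost surely on $S$.

Since $P'(C)\ge\int_CL_\infty\,dP$ for every event $C$, each $P'$-null subset of $S$ is $P$-null. The set $S$ is unchanged when $p_n$ and $p_n'$ are exchanged, so the converse holds too. $\square$

Now let the pairs $(a_n,b_n)$ be random and independent. Denote by $\bar Q_{\ell,z}$ the joint law of the steps and of $\omega$ for the scheme started from $z$ at time $\ell$. This scheme uses the steps of index greater than $\ell$, and its slopes $\lambda_n$ are products over $\ell<k\le n$.

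**Proposition 4.1.** *Suppose that, under every $\bar Q_{\ell,z}$, almost surely $\sum_n\lambda_n^2<\infty$ and $\zeta_n$ has a limit $\zeta_\infty$. Suppose also that*
$$\lim_{\ell\to\infty}\ \sup_z\ E_{\bar Q_{\ell,z}}|\zeta_\infty-z|=0.\tag{4.2}$$
*Then, for every $z\in(0,1)$, the law of $\zeta_\infty$ under $\bar Q_{0,z}$, restricted to $(0,1)$, is equivalent to Lebesgue measure.*

**Proof.** First fix the steps. For a Borel set $A\subset(0,1)$, let $B(A)$ be the set of $\omega$ such that $\sum\lambda_n^2<\infty$ and $\zeta_n(z,\omega)$ converges to a point of $A$. By (4.1), this set does not depend on $z$.

If $O\subset(0,1)$ is open and contains $A$, then $\zeta_n\in O$ eventually on $B(A)$. Fatou's lemma and Lemma 4.1 give $\int Q_z(B(A))\rho(dz)\le\rho(O)$. By outer regularity, $\rho(O)$ can be replaced by $\rho(A)$.

Moreover, (4.1) shows that $B(A)$ is contained in the set $S$ of Lemma 4.2 for any two laws $Q_z$ and $Q_{z'}$. So $Q_z(B(A))$ is zero either for all $z$ or for no $z$.

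The same holds from any starting time $\ell$. Averaging over the steps, we obtain:

(a) $\int\bar Q_{\ell,z}(\zeta_\infty\in A)\,\rho(dz)\le\rho(A)$;

(b) $\bar Q_{\ell,z}(\zeta_\infty\in A)$ is zero either for all $z\in(0,1)$ or for none.

If $A$ is Lebesgue null, (a) and (b) give $\bar Q_{0,z}(\zeta_\infty\in A)=0$ for every $z$.

Now let $A$ have positive measure. By Lebesgue's density theorem, there is an open interval $J$, with closure in $(0,1)$, such that $\rho(J\setminus A)<\rho(J)/4$. Take a compact $J'\subset J$ with $\rho(J')>\rho(J)/2$. By (4.2), there is $\ell$ such that $\bar Q_{\ell,z}(\zeta_\infty\in J)\ge1/2$ for all $z\in J'$. Applying (a) to $J\setminus A$,
$$\int_{J'}\bar Q_{\ell,z}(\zeta_\infty\in A)\,\rho(dz)\ge\tfrac12\rho(J')-\rho(J\setminus A)>0 .$$
By (b), $\bar Q_{\ell,z}(\zeta_\infty\in A)>0$ for all $z\in(0,1)$. The Markov property at time $\ell$ completes the proof. $\square$

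The last auxiliary result is one stage in the construction of a singular limit. It keeps $X_n$ close to a lattice whose mesh $1/u_n$ grows slowly, until the remaining fluctuations of the urn are too small to blur that lattice.

**Lemma 4.3.** *Let $\{g_n\}$ be a growth profile with $\sum g_n^{-2}=\infty$. Let $r_1,\dots,r_\ell>0$ and $\varepsilon\in(0,1)$ be given, and put $h_n=D_\ell+g_n-g_\ell$ for $n\ge\ell$. There are $N>\ell$, positive numbers $r_{\ell+1},\dots,r_N$, and $\xi\ge D_\ell$ such that the time-dependent urn continued by $r_n=d_n$ for $n>N$ satisfies:*

*(i) $1-1/D_\ell\le D_n/h_n\le1$ for all $n\ge\ell$;*

*(ii) $s_\ell^2\le5(\varepsilon+d_{\ell+1})/D_\ell$;*

*(iii) $E\|\xi Z_N\|\le2\varepsilon$ and $\xi s_N\le\varepsilon$.*

**Proof.** The variable $X_\ell$ takes finitely many values. By Dirichlet's theorem on simultaneous approximation, there is an integer $u\ge1/\varepsilon$ such that $\|uX_\ell\|\le\varepsilon$ for all of them. Choose $c>0$ with $cu\le\varepsilon^2$ and $c\le uD_\ell d_{\ell+1}$. Define
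$$u_\ell=u,\qquad u_{n+1}=u_n-\frac{c}{h_nh_{n+1}},\qquad t_n=u_nh_n .$$
Then
$$t_{n+1}-t_n=u_nd_{n+1}-c/h_n .$$

Let $N$ be the first $n\ge\ell$ with $u_nh_nd_{n+1}<c$. The choice of $c$ gives $N>\ell$. Since $\sum1/(h_nh_{n+1})=\infty$, the sequence $u_n$ eventually becomes negative, so $N<\infty$. This is where the divergence of the series is used.

On $[\ell,N]$ the sequence $t_n$ is non-decreasing from $t_\ell=uD_\ell$, and so $u_n>0$. For these $n$ define
$$\xi_n=t_\ell+\lfloor t_n-t_\ell\rfloor,\qquad D_n=\xi_n/u_n,$$
and put $\xi=\xi_N$. This agrees with the given value of $D_\ell$. The sequence $D_n$ is strictly increasing, so it defines positive reinforcements $r_n=\Delta D_n$.

*Proof of (i).* For $\ell\le n\le N$,
$$0\le h_n-D_n<1/u_n=h_n/t_n\le h_n/D_\ell .\tag{4.3}$$
After time $N$, the difference $h_n-D_n$ is constant and $h_n$ increases.

*Proof of (ii).* For $\ell<n\le N$, the number $k_n=\Delta\xi_n$ is an integer in $[0,1+ud_{\ell+1}]$. Since $t_n\ge t_{n-1}$,
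$$1-\gamma_n=\frac{\xi_{n-1}}{\xi_n}\cdot\frac{u_n}{u_{n-1}}\ge\frac{\xi_{n-1}}{\xi_n}\cdot\frac{h_{n-1}}{h_n}.$$
Therefore $\gamma_n\le k_n/\xi_n+d_n/h_n$. By (2.3),
$$\sum_{\ell<n\le N}\gamma_n^2\le\frac{2(1+ud_{\ell+1})}{uD_\ell}+\frac{2d_{\ell+1}}{D_\ell},\qquad s_N^2\le\frac{d_{N+1}}{D_N}\le\frac{d_{\ell+1}}{D_\ell}.$$
Adding the two bounds gives (ii).

*Proof of (iii).* For $\ell<n\le N$ put $\theta_n=(u_{n-1}-u_n)D_{n-1}$. Then $u_nr_n=k_n+\theta_n$, and hence
$$u_nX_n-u_{n-1}X_{n-1}=k_n\delta_n+\theta_n(\delta_n-Z_{n-1}).$$
The first term on the right is an integer and the second is a martingale difference. Also
$$\sum_{\ell<n\le N}\theta_n^2=\sum_{\ell<n\le N}(u_{n-1}-u_n)\frac{cD_{n-1}^2}{h_{n-1}h_n}\le cu\le\varepsilon^2 .$$
Thus $\xi Z_N=u_NX_N$ differs from $uX_\ell$ by an integer plus a variable of second moment at most $\varepsilon^2$. This gives $E\|\xi Z_N\|\le2\varepsilon$.

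Finally, by the definition of $N$,
$$\xi^2s_N^2\le u_N^2D_Nd_{N+1}\le u_N\cdot u_Nh_Nd_{N+1}\le uc\le\varepsilon^2.\qquad\square$$

**Proof of Theorem 3.1.** (i) If $\sum\gamma_n^2=\infty$, the law of $Z_\infty$ gives no mass to $(0,1)$. Assume then that $\sum\gamma_n^2<\infty$. By (2.1), $\{Z_n\}$ is the scheme above with $a_n=b_n=\gamma_n$. Started at time $\ell$, it is a bounded martingale with slopes $\lambda_n=D_\ell/D_n$, which are square summable. Condition (4.2) follows from (2.2), since $s_\ell\to0$. Proposition 4.1 gives the result.

(ii) We claim that, for all positive integers $i,j$,
$$P(X_n=i,\,Y_n=j)\le\frac{xy}{x+y}\Big(\frac1i+\frac1j\Big).$$
This holds for $n=0$. Assume it at time $n-1$, and write $r=r_n$. The probability of reaching $(i,j)$ at time $n$ through a black draw is zero if $i\le r$. Otherwise it is at most
$$\frac{i-r}{i-r+j}\cdot\frac{xy}{x+y}\cdot\frac{i-r+j}{(i-r)j}=\frac{xy}{x+y}\cdot\frac1j .$$
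In the same way, a white draw contributes at most $\frac{xy}{x+y}\cdot\frac1i$. The claim follows.

So, for $z\in(0,1)\cap D_n^{-1}\mathbb Z$,
$$P(Z_n=z)\le\frac{xy}{x+y}\cdot\frac1{D_n\,z(1-z)}.$$
Let $\varphi\ge0$ be continuous with compact support in $(0,1)$. Passing to the limit in the Riemann sums gives $E\varphi(Z_\infty)\le\frac{xy}{x+y}\int\varphi\,d\rho$. $\square$

**Proof of Theorem 3.2.** After adding a constant to the profile, we may assume that $g_0=x+y$. The divergence of $\sum g_n^{-2}$ forces $d_n\to0$.

Let $\varepsilon_j=2^{-j}$. We choose times $\ell_1<N_1<\ell_2<N_2<\cdots$ inductively. On $(\ell_j,N_j]$ we use the reinforcements of Lemma 4.3 with $\ell=\ell_j$ and $\varepsilon=\varepsilon_j$, and we call the resulting frequency $\xi^{(j)}$. At all other times we put $r_n=d_n$.

Between two stages, $g_n-D_n$ is a non-negative constant. So we can take $\ell_j$ so large that
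$$D_{\ell_j}\ge(1-\varepsilon_j)g_{\ell_j},\qquad d_{\ell_j+1}\le\varepsilon_j,\qquad D_{\ell_j}\ge(\xi^{(j-1)}/\varepsilon_{j-1})^2,$$
where the last condition is imposed for $j\ge2$. The first condition and Lemma 4.3(i) give $D_n\sim g_n$. By Lemma 4.3(ii), the final urn satisfies
$$s_{\ell_j}^2\le\sum_{i\ge j}\frac{10\,\varepsilon_i}{D_{\ell_i}}\le\frac{20\,\varepsilon_j}{D_{\ell_j}}.\tag{4.4}$$

*Singularity.* By Lemma 4.3(iii) and (4.4),
$$(\xi^{(j)}s_{N_j})^2\le\varepsilon_j^2+(\xi^{(j)}s_{\ell_{j+1}})^2\le6\varepsilon_j^2 .$$
With (2.2), this gives $E\|\xi^{(j)}Z_\infty\|\le4\varepsilon_j$. Hence $Z_\infty$ belongs almost surely to
$$F=\{z\in[0,1]:\|\xi^{(j)}z\|\to0\}.$$
By dominated convergence, $\int_Fe^{2\pi i\xi^{(j)}z}dz$ tends to the Lebesgue measure of $F$. Since $\xi^{(j)}\to\infty$, it also tends to $0$ by the Riemann–Lebesgue lemma. So $F$ is null.

*Point masses.* By Chebyshev's inequality and (2.2),
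$$P(Z_\infty=0\mid\mathcal A_n)\le s_n^2/Z_n\le s_n^2D_n/x .$$
Along $n=\ell_j$ this tends to $0$, by (4.4). The point $1$ is treated in the same way. Finally, Pemantle's theorem states that a time-dependent urn with positive reinforcements has no point masses in $(0,1)$ ([12]; see also [13, Section 1]).

*The case $g_n=(n+1)^\theta$ with $\theta<1/2$.* Consider stage $j$ in the notation of Lemma 4.3, and note that $g_n/2\le h_n\le g_n$. For $\ell\le n<N$ we have $c\le u_nh_nd_{n+1}$, and so
$$u-u_n\le c\sum_{k=\ell}^{n-1}h_k^{-2}\le4u_n\,g_nd_{n+1}\sum_{k\le n}g_k^{-2}\le Cu_n ,$$
where $C$ does not depend on $j$ or $n$. Thus $1/u_n\le(1+C)\varepsilon_j$. By (4.3), $r_{n+1}\le d_{n+1}+1/u_n$. Therefore $r_n\to0$. $\square$

**Proof of Theorem 3.3.** By Jensen's inequality, $m_n\le\beta$, so $G_n/G_{n-1}$ is bounded. The series condition implies $G_n\to\infty$. Comparison with integrals gives
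$$\sum_{n>\ell}\frac{m_n}{G_{n-1}^2}\le\frac C{G_\ell},\qquad\sum_n\frac{m_n}{G_{n-1}^{3/2}}\le C,\qquad\sum_{k\le n}\frac{m_k}{G_{k-1}}\le C\log(2+G_n).\tag{4.5}$$
Here and below, $C$ denotes constants that do not depend on $n$ or $\ell$. The proof has four steps.

*First step: $Z_n$ converges to a point of $(0,1)$.* Let $W_n=Y_n/X_n$. Using the equality of the means,
$$E[\Delta W_n\mid\mathcal A_{n-1}]=\frac{W_{n-1}}{D_{n-1}}\,E\Big[\frac{R_X(n)^2}{X_{n-1}+R_X(n)}\,\Big|\,\mathcal A_{n-1}\Big]\le W_{n-1}\,\frac{\beta m_n}{D_{n-1}X_{n-1}}.$$
By the Cauchy–Schwarz inequality,
$$E\Big[\frac1{X_{n-1}}-\frac1{X_n}\,\Big|\,\mathcal A_{n-1}\Big]=\frac1{D_{n-1}}E\Big[\frac{R_X(n)}{X_{n-1}+R_X(n)}\,\Big|\,\mathcal A_{n-1}\Big]\ge\frac{m_n}{D_{n-1}(X_{n-1}+\beta)}.$$
Summing over $n$ and using $X_{n-1}\ge x$, we see that $\sum_nm_n/(D_{n-1}X_{n-1})$ has finite mean.

The process $W_n\prod_{k\le n}\big(1+\beta m_k/(D_{k-1}X_{k-1})\big)^{-1}$ is a non-negative supermartingale, and the product has a positive limit. Hence $W_n$ has a finite limit almost surely. By symmetry, so does $1/W_n$.

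*Second step: an auxiliary scheme.* Consider the scheme with independent steps
$$a_n=\frac{R_X(n)}{G_{n-1}+R_X(n)},\qquad b_n=\frac{R_Y(n)}{G_{n-1}+R_Y(n)},$$
started from $\zeta_0=Z_0$. We identify $\omega_n$ with $\delta_n$, so that $Z_n$ and $\zeta_n$ are both functions of the reinforcements and the colors. In particular,
$$\Delta\zeta_n=\frac{R_n}{G_{n-1}+R_n}(\delta_n-\zeta_{n-1}).\tag{4.6}$$

On the space of reinforcements and colors we have two laws: the urn law $P$, and the law $\bar Q$ of the scheme. Given all the reinforcements and the previous colors, $\delta_n=1$ has probability $Z_{n-1}$ under $P$ and $\zeta_{n-1}$ under $\bar Q$.

Under either law, given $\mathcal A_{n-1}$, the $n$-th reinforcement pair has its original distribution and is independent of $\delta_n$. So $R_n$ has conditional mean $m_n$ and conditional second moment at most $\beta m_n$. Therefore $V_n=D_n-G_n$ is a martingale with $EV_n^2\le\beta G_n$.

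By (4.5), the series $\sum\Delta V_n/G_n$ and $\sum(\Delta V_n/G_n)^2$ converge almost surely. Kronecker's lemma gives $D_n/G_n\to1$. Also, the product
$$M_n=\prod_{k\le n}\frac{G_{k-1}+R_k}{G_k}=\prod_{k\le n}\Big(1+\frac{\Delta V_k}{G_k}\Big)$$
has a finite positive limit. Since $\lambda_n=G_0/(G_nM_n)$, we get $\sum\lambda_n^2<\infty$ almost surely.

The equality of the means gives $E_P[R_n(\delta_n-Z_{n-1})\mid\mathcal A_{n-1}]=0$. Combining this with (2.1) and with $|R/(D+R)-R/D|\le R^2/D^2$, we obtain
$$\big|E_P[\Delta Z_n\mid\mathcal A_{n-1}]\big|\le\frac{\beta m_n}{D_{n-1}^2},\qquad E_P[(\Delta Z_n)^2\mid\mathcal A_{n-1}]\le\frac{\beta m_n}{D_{n-1}^2}.\tag{4.7}$$
Under $\bar Q$, the same bounds hold for $\Delta\zeta_n$, with $G_{n-1}$ in place of $D_{n-1}$.

These arguments apply equally to the scheme started from any $z$ at any time $\ell$. By (4.5) and the Doob decomposition, that scheme converges and satisfies $E|\zeta_\infty-z|\le CG_\ell^{-1/2}$. So Proposition 4.1 applies. The law of $\zeta_\infty$ under $\bar Q$, restricted to $(0,1)$, is equivalent to Lebesgue measure.

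*Third step: the differences $e_n=\zeta_n-Z_n$ are square summable almost surely under both laws.* Equations (2.1) and (4.6) can be written as
$$D_{n-1}\Delta Z_n=R_n(\delta_n-Z_n),\qquad G_{n-1}\Delta\zeta_n=R_n(\delta_n-\zeta_n).$$
Subtracting them gives the two identities
$$(G_{n-1}+R_n)e_n-G_{n-1}e_{n-1}=V_{n-1}\Delta Z_n,\qquad D_ne_n-D_{n-1}e_{n-1}=V_{n-1}\Delta\zeta_n .$$
Multiply the first by $M_{n-1}$ and sum both. Since $e_0=0$,
$$M_nG_ne_n=\sum_{k\le n}M_{k-1}V_{k-1}\Delta Z_k,\qquad D_ne_n=\sum_{k\le n}V_{k-1}\Delta\zeta_k .\tag{4.8}$$

Work first under $P$. For a positive integer $K$, put
$$H_k=M_{k-1}V_{k-1}1_{\{M_{k-1}\le K,\ D_{k-1}\ge G_{k-1}/K\}},\qquad T_n=\sum_{k\le n}H_k\Delta Z_k .$$
Then $EH_k^2\le K^2\beta G_{k-1}$. By (4.7), the martingale part of $T_n$ has second moment at most $C\sum_{k\le n}m_k/G_{k-1}$. Its predictable part has $L^2$ norm at most $C\sum_km_k/G_{k-1}^{3/2}$. The constants may depend on $K$.

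By (4.5), $ET_n^2\le C\log(2+G_n)$. The hypothesis of the theorem now gives $\sum T_n^2/G_n^2<\infty$ almost surely. Almost surely there is a $K$ for which all the indicators equal $1$, and $\inf M_n>0$. The first identity in (4.8) therefore gives $\sum e_n^2<\infty$.

Under $\bar Q$, the same estimate applies to $\sum_{k\le n}V_{k-1}\Delta\zeta_k$, with no truncation. The second identity in (4.8) and $D_n\sim G_n$ give $\sum e_n^2<\infty$.

*Fourth step: conclusion.* For a Borel set $A\subset(0,1)$, let $C_A$ be the event that $\sum e_n^2<\infty$ and $Z_n$ converges to a point of $A$. By the third step,
$$P(C_A)=P(Z_\infty\in A),\qquad\bar Q(C_A)=\bar Q(\zeta_\infty\in A).$$
The reinforcements have the same distribution under both laws. Conditionally on them, $C_A$ is contained in the set $S$ of Lemma 4.2. Hence $P(C_A)=0$ if and only if $\bar Q(C_A)=0$. By the second step, this happens exactly when $A$ is Lebesgue null. The first step excludes mass at $0$ and $1$. $\square$

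**Proof of Theorem 3.4.** Write $\|\chi\|_{C^1}=\sup|\chi|+\sup|\chi'|$.

*First step: one stage.* Let positive integers $r_1,\dots,r_\ell$, an open interval $J\subset(0,1)$ and $\varepsilon\in(0,1)$ be given. We find a continuation by positive integers, eventually equal to $1$, with $s_\ell^2\le1/D_\ell+\varepsilon$. We also find a number $\xi>1/\varepsilon$ and a smooth function $\chi$ with compact support in $J$ such that
$$\big|E[\chi(Z_\infty)e^{2\pi i\xi Z_\infty}]\big|>\|\chi\|_{C^1}/\log\xi .\tag{4.9}$$

Let $\Theta$ be the limit proportion for the continuation $r_n\equiv1$. Its law is a finite mixture of Beta distributions. Its characteristic function is entire and not identically zero, so there is a rational $\tau>1/\varepsilon$ with $Ee^{2\pi i\tau\Theta}\ne0$. Given $\Theta$, let $\Theta'$ have the law $\mathrm{Beta}(\tau\Theta,\tau(1-\Theta))$.

The complex measure $E[e^{2\pi i\tau\Theta};\Theta'\in dz]$ has density
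$$z\longmapsto E\Big[e^{2\pi i\tau\Theta}\,\frac{z^{\tau\Theta-1}(1-z)^{\tau(1-\Theta)-1}}{\mathrm B(\tau\Theta,\tau(1-\Theta))}\Big].$$
This function is real analytic on $(0,1)$ and has non-zero integral. So it does not vanish identically on $J$, and we can choose $\chi$ with
$$\kappa=E[\chi(\Theta')e^{2\pi i\tau\Theta}]\neq0 .$$

Now continue the sequence as follows. Take $r_n=1$ up to a time $\ell'$ at which $L=D_{\ell'}/\tau$ is an integer. Then take $r_n=L$ for $N$ steps, and $r_n=1$ afterwards. The bound $s_\ell^2\le1/D_\ell+1/\tau$ holds for every choice of $\ell'$ and $N$.

Put $\xi=\tau+N$. Then $\xi Z_{\ell'+N}=X_{\ell'+N}/L$ differs from $\tau Z_{\ell'}$ by an integer. Also $s_{\ell'+N}^2\le1/D_{\ell'}$. Hence, as $\ell'\to\infty$ with $N$ fixed,
$$E[\chi(Z_\infty)e^{2\pi i\xi Z_\infty}]\longrightarrow E[\chi(\Theta_N)e^{2\pi i\tau\Theta}].$$
Here $\Theta_N$ is the proportion after $N$ steps in a classical Pólya urn with initial composition $(\tau\Theta,\tau(1-\Theta))$. As $N\to\infty$, the right side tends to $\kappa$, while $1/\log\xi\to0$. Choosing first $N$ and then $\ell'$ large gives (4.9).

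*Second step: iteration.* By (2.2), the strict inequality (4.9) is stable. There is $\eta>0$ such that, for all large $\ell''$, it remains true for every sequence that agrees with the present one up to time $\ell''$ and has $s_{\ell''}^2\le\eta$.

List the intervals with rational endpoints in $(0,1)$ as $J_1,J_2,\dots$, with each one appearing infinitely often. Apply the first step successively to these intervals, and call $\eta_j$ the tolerance of stage $j$. At stage $j$, choose $\ell_j$ beyond all earlier modifications and large enough for the earlier stability statements, and choose $\varepsilon_j$, so that
$$1/D_{\ell_j}+\varepsilon_j\le2^{-j}\min(1,\eta_1,\dots,\eta_{j-1}).$$
The final urn has $s_{\ell_{j+1}}^2\le\eta_j$. So it satisfies (4.9) for every pair $(\chi_j,\xi_j)$, and $\xi_j\to\infty$.

By Theorem 3.1, this urn has a density $f$ on $(0,1)$. Suppose that $f$ is Hölder continuous with exponent $\alpha\in(0,1]$ on a listed interval $J$. Whenever $J_j=J$, the function $\chi_jf$ has Hölder norm at most $C\|\chi_j\|_{C^1}$ on the line. The left side of (4.9) is then at most $C\|\chi_j\|_{C^1}\xi_j^{-\alpha}$. This contradicts (4.9) for large $j$. $\square$

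## 5 A final remark on the integral test

The series $\sum D_n^{-2}$ measures how much the draws reveal about the initial composition. Changing $h$ white balls into black ones at time $0$ changes the $n$-th drawing probability by $h/D_{n-1}$, along the same sequence of colors. If the series converges, this change cannot be detected with certainty on $\{0<Z_\infty<1\}$. If it diverges, Lemma 4.3 shows that suitable reinforcements can carry the fine position of $X_\ell$ all the way to the limit.

The test is exact for growth profiles, but it does not classify individual sequences. For example, inserting long runs of zero reinforcements into Pólya's urn makes the series diverge and leaves the Beta limit unchanged.

Two further questions remain. For integer reinforcements we have shown that the density is locally bounded and can be nowhere Hölder continuous, but not whether it is always continuous. For color-dependent reinforcements, Theorem 3.3 reaches the critical exponent $1/2$, but we do not know the exact test.
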